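# Two-cardinal transfer and the Hanf number for complete metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Vaught's two-cardinal theorem and Morley's omitting types theorem for zero sets in complete metric structures. The first turns out to be a large cardinal phenomenon: it fails in $L$, it implies that every set has a sharp, and it holds if there is a proper class of Woodin cardinals. The second fails in ZFC. The correct Hanf number is that of well-founded models, which is a fixed point of the beth function.

## §1 Introduction and Preliminaries

Our setting is continuous first order logic in a countable vocabulary, so all models are complete metric spaces and size is measured by density character. A formula $\varphi$ determines a subset of a model, its zero set $\{\bar a:\varphi(\bar a)=0\}$. We ask to what extent the size of this set, relative to the size of the model, can be transferred from one model of a theory to another.

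In classical logic there are two basic answers. Vaught [MoVa62] proved that if a countable theory has a model in which some infinite definable set is smaller than the universe, then it has a model of cardinality $\aleph_1$ in which this set is countable. Keisler extended this to $L_{\omega_1\omega}$, hence to type-definable sets, see [Ke71]. Morley [Mo65] proved that if countably many types are omitted in a model of cardinality at least $\beth_{\omega_1}$, then they are omitted in arbitrarily large models.

Real-valued model theory goes back to Chang and Keisler [ChKe66], and the version used here was developed in [BeUs10] and [BBHU08]. In this logic one has to distinguish between zero sets and *definable* sets, which are the zero sets whose distance function is a definable predicate. Noquez [No17] proved Vaught's theorem for definable sets. This leaves open the case of an arbitrary zero set, which is the main subject of the present paper.

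The difficulty is that the classical constructions produce a dense part of the desired model, and new zeros may appear in the completion. For this reason omitting types theorems for complete structures, such as Eagle's [Ea14], carry hypotheses on metric neighborhoods of the type. Farah and Magidor [FaMa18] showed that the difficulty is genuine. They observed that a type is omitted exactly when a certain tree is well-founded, and they used metric structures built from trees to prove that omissibility can be $\mathbf\Pi^1_1$-complete or $\mathbf\Sigma^1_2$-complete. Both ideas are used below. Their theorems concern the existence of a model, and to obtain transfer results we have to control the densities of the model and of the zero set as well.

We prove that each instance of Vaught's theorem for zero sets is equivalent to the same instance for classical models with a well-founded relation. We deduce that the theorem implies the existence of sharps and follows from Woodin cardinals (Theorem 7.2). So ZFC does not prove it, and does not refute it unless these cardinals are inconsistent. The two bounds do not meet, and we do not determine the exact consistency strength. We also identify the Hanf number for omitting types (Theorem 5.3).

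The set theoretic tools are not new. The estimates of §5 for well-founded models are classical, see Silver [Si71] and Barwise and Kunen [BaKu71]. The iterations of §6 are due to Woodin [Wo99]. They were used to build models of cardinality $\aleph_1$ by Farah, Ketchersid, Larson and Magidor [FKLM08], and by Baldwin and Larson [BaLa16]. We include the arguments in the form we need.

$$*\qquad *\qquad *$$

Here is the plan of the paper.

The transfer principles are defined in §2, together with their counterparts for well-founded models.

In §3 we show that completeness in the sense of a transitive model of set theory suffices to control zero sets in the true completion. This gives a passage from metric structures to well-founded models. The opposite passage is the topic of §4. There we arrange that a single infinite descending sequence makes a zero set as large as the whole model.

In §5 the translation is applied to the Hanf number. In §6 we obtain the transfer for well-founded models from large cardinals. The main theorem is proved in §7.

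$$*\qquad *\qquad *$$

We fix our terminology, which follows [BBHU08].

**1.1 Convention.** Vocabularies are countable. A *metric structure* is complete and has diameter at most $1$. Tuples carry the maximum metric. Formulas take values in $[0,1]$, and $0$ stands for truth.

**1.2 Definition.** 1) For a metric space $Z$, let $\operatorname{dens}(Z)$ be the least infinite cardinal $\lambda$ such that $Z$ has a dense subset of cardinality $\le\lambda$.

2) A *type* is a set $p(\bar x)$ of formulas without parameters in a finite tuple of variables. It need not be complete. Its *zero set* $p(M)$ consists of the tuples of $M$ at which all members of $p$ vanish.

3) $M$ *omits* $p$ if $p(M)=\emptyset$. It omits a set $\Gamma$ of types if it omits each member of $\Gamma$.

**1.3 Remark.** The type spaces of a countable vocabulary are second countable, so each theory or type is equivalent to a countable subset of itself. We therefore take theories and types to be countable. A vocabulary, a theory and countably many types can then be coded together by a subset of $\omega$.

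**1.4 Notations.**

- $T$ and $M$ denote continuous theories and metric structures.
- $S$ and $A$ denote classical first order theories and structures.
- $W$ and $N$ denote transitive sets.
- $H(\chi)$ is the collection of sets of hereditary cardinality $<\chi$.
- $\mathrm{ZFC}^-$ is ZFC without power set, formulated with collection and the well-ordering principle.

## §2 Main context – transfer principles

**2.1 Definition.** Let $\kappa\ge\lambda\ge\aleph_0$.

1) $M$ is a *$(\kappa,\lambda)$-model of $(T,p)$* if $M\models T$, $\operatorname{dens}(M)=\kappa$ and $\operatorname{dens}(p(M))=\lambda$.

2) For $\kappa>\lambda$ we write $(\kappa,\lambda)\to_c(\aleph_1,\aleph_0)$ if every pair $(T,p)$ with a $(\kappa,\lambda)$-model has an $(\aleph_1,\aleph_0)$-model.

3) *Vaught's theorem for zero sets* is the statement that $(\kappa,\lambda)\to_c(\aleph_1,\aleph_0)$ for all $\kappa>\lambda\ge\aleph_0$.

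**2.2 Definition.** Let $\Gamma$ be a countable set of types. The pair $(T,\Gamma)$ is *bounded* if there is a bound on the densities of the models of $T$ which omit $\Gamma$. The Hanf number $\mathbf h_c$ is the least cardinal greater than all these densities, for all bounded pairs.

So $\mathbf h_c$ is the least cardinal such that a model of density $\ge\mathbf h_c$ omitting $\Gamma$ always guarantees arbitrarily large ones. It exists by 1.3.

**2.3 Convention.** Each classical vocabulary has a distinguished binary predicate $E$ and a distinguished unary predicate $P$. We leave $P$ unspecified when it plays no role.

**2.4 Definition.** 1) $A$ is *well-founded* if there is no sequence $\langle a_i:i<\omega\rangle$ with $a_{i+1}\mathrel{E^A}a_i$ for all $i$.

2) $A$ is a *$(\kappa,\lambda)$-model* if $|A|=\kappa$ and $|P^A|+\aleph_0=\lambda$.

3) We write $(\kappa,\lambda)\to_{wf}(\aleph_1,\aleph_0)$ if every $S$ with a well-founded $(\kappa,\lambda)$-model has a well-founded $(\aleph_1,\aleph_0)$-model.

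4) $S$ is *bounded* if there is a bound on the cardinalities of its well-founded models. Let $\mathbf h_{wf}$ be the least cardinal greater than all these cardinalities, for all bounded $S$.

**2.5 Observation.** Elementary submodels of well-founded models are well-founded. Hence $(\kappa,\aleph_0)\to_{wf}(\aleph_1,\aleph_0)$ for every uncountable $\kappa$, and Chang's conjecture implies $(\aleph_2,\aleph_1)\to_{wf}(\aleph_1,\aleph_0)$.

## §3 Metric structures in transitive models

Suppose that a transitive set $W$ believes $M$ to be a metric structure. Cauchy sequences lying outside $W$ may have no limit in $M$. We denote the true completion by $\widehat M$.

**3.1 Claim.** Assume

(a) $W$ is a transitive model of $\mathrm{ZFC}^-$ containing a code for the vocabulary, for $T$ and for $p$,

(b) $M\in W$, and $W$ satisfies "$M$ is a metric structure and $M\models T$".

*Then* $\widehat M\models T$, and $p(\widehat M)$ is the closure of the set $p(M)$ computed in $W$.

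*Proof.* By induction on formulas, the value of a formula at a tuple of $M$ is the same in $W$ and in $V$. By uniform continuity it does not change when we pass to $\widehat M$. So $\widehat M\models T$, and $p(\widehat M)$ contains the closure of $p(M)$.

For the other inclusion write $p=\{\varphi_j(\bar x):j<\omega\}$. Let $\bar b\in p(\widehat M)$ and let $\varepsilon>0$ be rational. Fix $\bar a$ in $M$ with $d(\bar a,\bar b)<\varepsilon/2$. Let $\mathcal T$ be the tree of finite sequences $\langle\bar a_0,\dots,\bar a_n\rangle$ of tuples from $M$ such that

(i) $\bar a_0=\bar a$,

(ii) $d(\bar a_i,\bar a_{i+1})<2^{-i}\varepsilon$ for $i<n$,

(iii) $\varphi_j(\bar a_i)<2^{-i}$ for $j<i\le n$.

The definition does not mention $\bar b$, so $\mathcal T\in W$.

$(*)_1$ $\mathcal T$ has an infinite branch in $V$.

[Why? For $i\ge1$ choose $\bar a_i$ in $M$ within distance less than $2^{-i-1}\varepsilon$ of $\bar b$, and so close to $\bar b$ that (iii) holds.]

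$(*)_2$ $\mathcal T$ has an infinite branch in $W$.

[Why? Otherwise $W$ would contain an ordinal rank function on $\mathcal T$, contradicting $(*)_1$.]

By (ii), a branch in $W$ is a Cauchy sequence there, so it has a limit $\bar b'$ in $M$. By (iii) we have $\bar b'\in p(M)$. Finally $d(\bar a,\bar b')\le2\varepsilon$, so $d(\bar b,\bar b')<3\varepsilon$. $\square_{3.1}$

**3.2 Claim.** Let $M$ be a $(\kappa,\lambda)$-model of $(T,p)$ which omits the countable set $\Gamma$, where $\kappa>\aleph_0$. *Then* there is a classical theory $S$ such that

(a) $S$ has a well-founded $(\kappa,\lambda)$-model,

(b) for each well-founded $A\models S$ there is $M'\models T$ omitting $\Gamma$, with
$$\operatorname{dens}(M')=|A|\quad\text{and}\quad\operatorname{dens}(p(M'))\le|P^A|+\aleph_0 .$$

*Proof.* Let $r\subseteq\omega$ code the vocabulary, $T$, $p$ and $\Gamma$. Let $D_n$ be a maximal $2^{-n}$-separated subset of $M$. Then $D=\bigcup_nD_n$ is dense and $|D|=\kappa$. Let $C$ be a dense subset of $p(M)$ with $|C|+\aleph_0=\lambda$.

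For a large regular $\chi$ choose $B\prec H(\chi)$ of cardinality $\kappa$ such that
$$D\cup C\cup\{r,\ M,\ \langle D_n:n<\omega\rangle,\ C\}\subseteq B .$$
Interpret $E$ by $\in$ and $P$ by $C$. Add constants for the four listed objects, and a function symbol for a bijection from $B$ onto $D$. Let $S$ be the theory of this expansion. Clause (a) is clear.

Let $A\models S$ be well-founded. By Mostowski's theorem we may assume that its universe is a transitive model $W$ of $\mathrm{ZFC}^-$ and that $E^A$ is $\in$. The theory $S$ decides each statement "$n\in r$", so the constant for $r$ is interpreted by $r$ itself. Write $M^W,D_n^W,C^W$ for the other interpretations, and let $M'$ be the completion of $M^W$.

By 3.1, $M'$ is a model of $T$ omitting $\Gamma$, and $C^W=P^A$ is dense in $p(M')$. The set $\bigcup_nD^W_n$ is dense in $M'$, and the bijection shows that it has cardinality $|A|$. Each $D_n^W$ is $2^{-n}$-separated, so it has cardinality at most $\operatorname{dens}(M')$. Hence $\operatorname{dens}(M')=|A|$. $\square_{3.2}$

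## §4 Spaces of descending sequences

**4.1 Hypothesis.** $S$ is a classical theory in a relational vocabulary $\tau$. This loses nothing, since functions and constants can be replaced by their graphs.

Let $\tau^*$ be the continuous vocabulary consisting of the predicates of $\tau$, a new unary predicate $h$, and an $n$-ary function symbol $f_n$ for each $n\ge1$. All these symbols are declared $1$-Lipschitz.

**4.2 Definition.** For a well-founded $\tau$-structure $A$ we define $A^*$ as follows.

(a) Its universe consists of the nonempty finite sequences $s=\langle a_0,\dots,a_{m-1}\rangle$ from $A$ such that $a_{i+1}\mathrel{E^A}a_i$ whenever $1\le i<m-1$.

(b) For $s\ne t$ we put $d(s,t)=2^{-k}$, where $k$ is the length of their longest common initial segment.

(c) For $R\in\tau$, the value $R(s_1,\dots,s_n)$ is $0$ if $A\models R(s_1(0),\dots,s_n(0))$, and is $1$ otherwise.

(d) $h(s)=2^{-m}$, where $m$ is the length of $s$.

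(e) $f_n(s_0,\dots,s_{n-1})$ is the longest initial segment of $\langle s_0(0),\dots,s_{n-1}(0)\rangle$ which belongs to $A^*$.

Note that clause (a) puts no restriction on $a_0$. This free first entry is what makes the coding work for two-cardinal problems.

**4.3 Observation.** $A^*$ is a metric $\tau^*$-structure, and $\operatorname{dens}(A^*)=|A|+\aleph_0$.

*Proof.* Clearly $d$ is an ultrametric. Points at distance $<1$ have the same first entry, so each $R$ and each $f_n$ is $1$-Lipschitz. If $d(s,t)=2^{-k}$ then $s$ and $t$ have length $\ge k$, so $|h(s)-h(t)|\le2^{-k}$.

Consider a Cauchy sequence which is not eventually constant. For each $n$, all but finitely many of its terms share an initial segment of length $n$. These segments give an infinite $E^A$-descending sequence, which is impossible. So $A^*$ is complete. Every point is isolated, and this gives the density. $\square_{4.3}$

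Put $e(x,y)=\max\{0,2d(x,y)-1\}$. For a classical formula $\sigma$, let $\sigma^*$ be obtained by replacing equality, $\neg$, $\wedge$ and $\exists$ by $e$, $1-(\cdot)$, $\max$ and $\inf$ respectively.

**4.4 Definition.** 1) The theory $S^*$ consists of the following conditions, for all $n\ge1$, with free variables quantified universally.

(a) $d(x,z)\le\max\{d(x,y),d(y,z)\}$, and $\min\{e,1-e\}=0$, and $\min\{R,1-R\}=0$ for $R\in\tau$.

(b) $\sigma^*=0$ for $\sigma\in S$.

(c) $e(f_n(\bar x),x_0)=0$ and $d(f_n(\bar x),f_n(\bar y))\le\max_{i<n}e(x_i,y_i)$.

(d) $d\big(f_n(x_0,\dots,x_{n-1}),\,f_{n+1}(x_0,\dots,x_n)\big)\le2^{-n}$.

(e) $h(f_n(\bar x))\le\max\big(\{2^{-n}\}\cup\{E(x_{i+1},x_i):1\le i<n-1\}\big)$.

(f) $\min_{1\le k\le n}\ \inf_{\bar y}\ d(x,f_k(\bar y))\le2^{-n}$.

2) Let $\varphi^*(x)=\min\big\{h(x),\ \max\{P(x),\,d(x,f_1(x))\}\big\}$.

**4.5 Observation.** If $A\models S$ is well-founded, then $A^*\models S^*$ and $h$ has no zero in $A^*$. The zero set of $\varphi^*$ in $A^*$ is $\{\langle a\rangle:a\in P^A\}$, which has density $|P^A|+\aleph_0$.

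*Proof.* For (f), let $s$ have length $m$. Take $k=\min\{m,n\}$ and $y_i=\langle s(i)\rangle$, so that $f_k(\bar y)=s\restriction k$. The remaining assertions are read off from 4.2. $\square_{4.5}$

We do not claim that every model of $S^*$ has the form $A^*$. The following is enough.

**4.6 Claim.** Let $M\models S^*$. *Then* there is $A\models S$ such that

($\alpha$) $\operatorname{dens}(M)=|A|+\aleph_0$,

($\beta$) $\varphi^*$ has $|P^A|$ zeros in $M$ at pairwise distance $1$,

($\gamma$) if $A$ is not well-founded, then $h$ has $|A|$ zeros in $M$ at pairwise distance $1$, and hence so does $\varphi^*$.

*Proof.* Write $x\sim y$ if $e(x,y)=0$, that is, if $d(x,y)\le\frac12$. By 4.4(a) this is an equivalence relation, and inequivalent points are at distance $1$. Each $R\in\tau$ is $\{0,1\}$-valued and $1$-Lipschitz, so it respects $\sim$. Let $A=M/{\sim}$, with the induced relations.

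By induction, each $\sigma^*$ is $\{0,1\}$-valued, and it vanishes at a tuple exactly when $\sigma$ holds of the corresponding classes. So $A\models S$ by 4.4(b).

*Clause* ($\alpha$). Representatives of the classes are at pairwise distance $1$, so $|A|\le\operatorname{dens}(M)$. By 4.4(f), the union of the ranges of the $f_k$ is dense. By 4.4(c), $f_k(\bar y)$ depends only on the classes of the $y_i$. So this union has cardinality at most $|A|+\aleph_0$.

*Clause* ($\beta$). Suppose that the class of $x$ is in $P^A$, and let $z=f_1(x)$. By 4.4(c) we have $z\sim x$, and therefore $f_1(z)=f_1(x)=z$. So $\varphi^*(z)=0$.

*Clause* ($\gamma$). Choose $x_1,x_2,\dots$ in $M$ with $E(x_{i+1},x_i)=0$ for all $i\ge1$. Let $x_0\in M$ be arbitrary, and put $z_n=f_n(x_0,\dots,x_{n-1})$. By 4.4(d) the sequence $\langle z_n\rangle$ is Cauchy, so it has a limit $z\in M$. By 4.4(e) we have $h(z_n)\le2^{-n}$, hence $h(z)=0$. By 4.4(c) we have $z_n\sim x_0$, hence $z\sim x_0$. Thus every class contains a zero of $h$. $\square_{4.6}$

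**4.7 Theorem.** For $\kappa>\lambda\ge\aleph_0$ the following are equivalent:

(A) $(\kappa,\lambda)\to_c(\aleph_1,\aleph_0)$,

(B) the same, restricted to complete theories and to zero sets of a single quantifier-free formula in one variable,

(C) $(\kappa,\lambda)\to_{wf}(\aleph_1,\aleph_0)$.

*Proof.* (A) $\Rightarrow$ (B) is immediate.

(B) $\Rightarrow$ (C). Let $A_0$ be a well-founded $(\kappa,\lambda)$-model of $S$, and let $T$ be the complete theory of $A_0^*$. By 4.3 and 4.5, $A_0^*$ is a $(\kappa,\lambda)$-model of $(T,\{\varphi^*\})$, and $T$ implies $S^*$. Let $M$ be an $(\aleph_1,\aleph_0)$-model of this pair, and take $A\models S$ from 4.6. By ($\alpha$) we have $|A|=\aleph_1$. The zero set of $\varphi^*$ is separable, so $P^A$ is countable by ($\beta$), and $A$ is well-founded by ($\gamma$).

(C) $\Rightarrow$ (A). Given a $(\kappa,\lambda)$-model of $(T,p)$, take $S$ from 3.2 with $\Gamma=\emptyset$. By (C) it has a well-founded $(\aleph_1,\aleph_0)$-model. Now apply 3.2(b). $\square_{4.7}$

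## §5 The Hanf number

We first recall how large $\mathbf h_{wf}$ is. As usual, $\kappa(\alpha)$ is the least cardinal $\kappa$ with $\kappa\to(\alpha)^{<\omega}_2$, if there is one.

**5.1 Claim.** $\aleph_0<\mathbf h_{wf}$, and if $\kappa<\mathbf h_{wf}$ is infinite then $\beth_{\kappa^+}<\mathbf h_{wf}$.

*Proof.* The only well-founded model of the theory of $(\omega,<)$ is $(\omega,<)$ itself. This gives the first assertion.

For the second, after increasing $\kappa$ we may assume that it is the universe of a well-founded model $A$ of a bounded relational theory $S$. Let $\mu$ be an infinite bound for $S$. Consider $(V_{\kappa^+},\in)$, with $\in$ as the distinguished binary relation. Expand it by a constant for $\kappa$, by the relations of $A$, and by the set theoretic rank function $\operatorname{rk}$. The theory $S'$ of this expansion includes extensionality, and it says:

(i) $\kappa$ is an ordinal, and the added relations make it a model of $S$,

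(ii) the distinguished relation of this model has an ordinal rank function,

(iii) every ordinal injects into $\kappa$,

(iv) $\operatorname{rk}$ takes ordinal values, and $x\in y$ implies $\operatorname{rk}(x)<\operatorname{rk}(y)$.

A well-founded model of $S'$ collapses to a transitive set $W$. By (i) and (ii) we have $|\kappa^W|\le\mu$. By (iii), all ordinals of $W$ are below $\mu^+$. By (iv), $W\subseteq V_{\mu^+}$. So $S'$ is bounded, and it has a well-founded model of cardinality $\beth_{\kappa^+}$. $\square_{5.1}$

**5.2 Claim.** 1) If $\kappa(\omega)$ exists, then $\kappa(\omega)\le\mathbf h_{wf}$.

2) If $\kappa(\omega_1)$ exists, then $\mathbf h_{wf}\le\kappa(\omega_1)$.

*Proof.* 1) Let $\kappa<\kappa(\omega)$ be infinite, and let $c:[\kappa]^{<\omega}\to2$ have no infinite homogeneous set. The tree of finite increasing sequences with homogeneous range has a rank function in $V_{\kappa^+}$. Let $W$ be a transitive model of the theory of $(V_{\kappa^+},\in,\operatorname{rk},\kappa,c)$. Then the corresponding tree for $c^W$ has a rank function, so $c^W$ has no infinite homogeneous set in $V$. Hence $\kappa^W<\kappa(\omega)$. By (iii) and (iv) above the theory is bounded, so $\kappa<\mathbf h_{wf}$.

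2) Let $A\models S$ be well-founded with $|A|\ge\kappa(\omega_1)$, and add Skolem functions. By Silver's theorem ([Si71], or [Ka03, §9]) the expansion has a sequence of distinct indiscernibles of length $\omega_1$. Stretch it to an Ehrenfeucht–Mostowski model over any infinite ordinal.

Countably many elements of this model lie in the Skolem hull of countably many indiscernibles. These have countable order type, so their hull embeds into $A$. Hence the model is well-founded, and $S$ is not bounded. $\square_{5.2}$

**5.3 Theorem.** $\mathbf h_c=\mathbf h_{wf}$. Consequently

(a) $\beth_{\omega_1}<\mathbf h_c=\beth_{\mathbf h_c}$,

(b) if $\kappa(\omega_1)$ exists, then $\kappa(\omega)\le\mathbf h_c\le\kappa(\omega_1)$.

The value of $\mathbf h_c$ is unchanged if we allow only complete theories and a single omitted atomic condition.

*Proof.* Let $A_0$ be an infinite well-founded model of a bounded theory $S$. Let $T$ be the complete theory of $A^*_0$, and let $\Gamma$ consist of the single type $\{h(x)\}$. Suppose that $M\models T$ omits $\Gamma$. The model $A$ of 4.6 is then well-founded by ($\gamma$), and $\operatorname{dens}(M)=|A|+\aleph_0$. So $(T,\Gamma)$ is bounded. As $A_0^*$ omits $\Gamma$, we get $|A_0|<\mathbf h_c$. This proves $\mathbf h_{wf}\le\mathbf h_c$, using only pairs of the restricted form.

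Conversely, let $(T,\Gamma)$ be bounded, and let $M\models T$ omit $\Gamma$ and have uncountable density $\kappa$. Apply 3.2, with any $p$. The resulting theory $S$ is bounded by 3.2(b), and it has a well-founded model of cardinality $\kappa$. So $\kappa<\mathbf h_{wf}$. Since also $\aleph_0<\mathbf h_{wf}$, we get $\mathbf h_c\le\mathbf h_{wf}$.

By 5.1 we have $\beth_{\omega_1}<\mathbf h_c$, and $\beth_\alpha<\mathbf h_c$ for every $\alpha<\mathbf h_c$. This gives (a). Clause (b) follows from 5.2. $\square_{5.3}$

## §6 Iterated generic ultrapowers

We use three standard facts. Here $\mathbb Q_{<\delta}\subseteq V_\delta$ is the countable stationary tower. Its generic ultrapower is formed from ground model functions whose domains belong to $V_\delta$.

**6.1 Fact.** 1) (Woodin, see [La04, §2.7].) If $\delta$ is a Woodin cardinal and $G\subseteq\mathbb Q_{<\delta}$ is generic, then the generic ultrapower is well-founded, and its embedding has critical point $\omega_1$.

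2) (See [HaWo00].) A Woodin cardinal $\delta$ remains Woodin after forcing with a partial order of cardinality $<\delta$.

3) (See [Ka03, §19].) Let $U$ be a normal measure on a measurable cardinal, and let $Y\prec H(\chi)$ be countable with $U\in Y$, where $\chi$ is large and regular. Then all iterated ultrapowers of the transitive collapse of $Y$ by the image of $U$ are well-founded.

**6.2 Definition.** 1) A transitive model $N$ of ZFC is *tall* if its ordinals are exactly the countable ordinals and each of its elements is countable.

2) Let $K$ be a model of $\mathrm{ZFC}^-$ in which $\mathbb Q_{<\delta}$ and its power set exist. A *$\gamma$-iteration* of $(K,\delta)$ is a commuting system $\langle K_\alpha,j_{\alpha\beta}:\alpha\le\beta\le\gamma\rangle$ with $K_0=K$ and direct limits at limit stages. At successor stages, $j_{\alpha,\alpha+1}$ is the ultrapower embedding given by a $K_\alpha$-generic filter on $j_{0\alpha}(\mathbb Q_{<\delta})$. The models need not be well-founded. Those which are well-founded are identified with transitive sets.

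If $N$ is tall, every partial order in $N$ has $N$-generic filters through any condition, and the generic extensions are tall. The proof of the next claim is the minimal counterexample argument of Kunen [Ku70], as adapted in [Wo99].

**6.3 Claim.** If $N$ is tall and $\delta$ is Woodin in $N$, *then* for $\gamma<\omega_1$ all models of every $\gamma$-iteration of $(N,\delta)$ are well-founded and tall.

*Proof.* Call $\rho$ *suitable* if, in $N$, it is a regular cardinal above $2^\delta$. Put $H_\rho=H(\rho)^N$. This set contains all subsets of $\mathbb Q_{<\delta}$ which lie in $N$. It also contains every function of $N$ from a member of $V_\delta^N$ into $H_\rho$. By induction on $\alpha$ we therefore get:

$(*)_1$ Iterations of $N$ and of $H_\rho$ are given by the same sequences of filters, and the $\alpha$-th iterate of $H_\rho$ consists of the members of $j_{0\alpha}(H_\rho)$. Each element of $N_\alpha$ is a member of $j_{0\alpha}(H_\rho)$ for some suitable $\rho$.

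Countable iterates of $H_\rho$ are countable. So a well-founded countable iterate of $N$ is tall, and it remains to prove well-foundedness.

Call a triple $(\gamma,\rho,\eta)$ *bad for $N$* if $\gamma<\omega_1$, $\rho$ is suitable, $\eta<\rho$, and in some $\gamma$-iteration of $H_\rho$ the ordinals below $j_{0\gamma}(\eta)$ are not well-ordered. By $(*)_1$ it is enough to show that there is no bad triple.

$(*)_2$ Badness is definable in $N$ from $\delta$, by a formula which does not depend on the tall model $N$.

[Why? Badness is a $\Sigma^1_1$ property of reals coding $(H_\rho,\in,\delta,\eta)$ and $\gamma$. We have $\gamma\in N$. So for large $\nu\in N$, such reals exist in $N[g]$ whenever $g\subseteq\operatorname{Col}(\omega,\nu)$ is $N$-generic. Now $\Sigma^1_1$ statements are absolute between $N[g]$ and $V$. Hence the triple is bad if and only if $N$ satisfies that all sufficiently large collapses force it to be bad.]

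Suppose that $(\gamma,\rho,\eta)$ is the lexicographically least bad triple. Fix a witnessing iteration, and view it as an iteration of $N$. By the minimality of $\gamma$, each $N_\alpha$ with $\alpha<\gamma$ is well-founded, hence tall. Clearly $\gamma\ne0$. If $\gamma=\alpha+1$, then 6.1(1) applied in $N_\alpha$ shows that $N_\gamma$ is well-founded. So $\gamma$ is a limit ordinal.

There are therefore $\alpha<\gamma$ and $\eta'<j_{0\alpha}(\eta)$ such that the ordinals below $j_{\alpha\gamma}(\eta')$ are not well-ordered. Let $\alpha+\gamma'=\gamma$. The tail of the iteration shows that $(\gamma',j_{0\alpha}(\rho),\eta')$ is bad for $N_\alpha$. As $\gamma'\le\gamma\le j_{0\alpha}(\gamma)$, this triple precedes
$$\big(j_{0\alpha}(\gamma),\ j_{0\alpha}(\rho),\ j_{0\alpha}(\eta)\big).$$
But by $(*)_2$ and elementarity, the displayed triple is the least bad triple for $N_\alpha$, a contradiction. $\square_{6.3}$

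**6.4 Claim.** Assume

(a) $\kappa>\lambda\ge\aleph_0$,

(b) $\lambda<\delta<\mu$, where $\delta$ is Woodin and $\mu$ is measurable.

*Then* $(\kappa,\lambda)\to_{wf}(\aleph_1,\aleph_0)$.

*Proof.* Let $A$ be a well-founded $(\kappa,\lambda)$-model of $S$, with its symbols indexed by natural numbers. Passing to an elementary submodel containing $P^A$, we may assume that the universe of $A$ is $\lambda^+$.

Let $U$ be a normal measure on $\mu$. Take a countable $Y\prec H(\chi)$ containing $A,\lambda,\delta,U$, and use bars for images under its transitive collapse. Iterate the collapse $\omega_1$ times by $\bar U$, using 6.1(3), and call the last model $Y^*$. The critical points form a continuous increasing sequence of countable ordinals, so $\bar\mu$ is sent to $\omega_1$.

Let $N=(V_{\omega_1})^{Y^*}$. It satisfies ZFC, and each of its elements belongs to a countable iterate, so it is tall. The iteration fixes $\bar A$, $\bar\lambda$ and $\bar\delta$. Hence $\bar A\models S$, and the following holds in $N$:

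$\circledast_1$ $\bar\delta>\bar\lambda$ is Woodin, the universe of $\bar A$ is $\bar\lambda^+$, $|P^{\bar A}|\le\bar\lambda$, and $E^{\bar A}$ has an ordinal rank function.

Let $g\subseteq\operatorname{Col}(\omega,\bar\lambda)$ be $N$-generic and put $N_0=N[g]$. This model is tall. By 6.1(2), the following holds in $N_0$:

$\circledast_2$ $\bar\delta$ is Woodin, the universe of $\bar A$ is $\omega_1$, $P^{\bar A}$ is countable, and $E^{\bar A}$ has an ordinal rank function.

Construct an $\omega_1$-iteration of $(N_0,\bar\delta)$. By 6.3 the models at countable stages are tall, so the required generic filters exist. The last model $N_{\omega_1}$ is well-founded, since an infinite descending sequence in it would come from a countable stage. It has cardinality $\aleph_1$.

Let $A'=j_{0\omega_1}(\bar A)$. By elementarity $A'\models S$, the set $P^{A'}$ is countable, and $E^{A'}$ has an ordinal rank function. So $A'$ is well-founded. Its universe is an ordinal which is at least $\omega_1^{N_\alpha}$ for every $\alpha<\omega_1$. By 6.1(1) these ordinals are strictly increasing, so $|A'|=\aleph_1$. $\square_{6.4}$

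## §7 The main theorem

We need the following consequence of Jensen's covering theorem [DeJe75], in its usual relativized form.

**7.1 Fact.** Let $\lambda$ be a singular cardinal and let $X$ be a bounded subset of $\lambda$. If $X^\#$ does not exist, then $(\lambda^+)^{L[X]}=\lambda^+$.

**7.2 Theorem.** 1) Let $\kappa>\lambda\ge\aleph_1$. If $(\kappa,\lambda)\to_c(\aleph_1,\aleph_0)$, *then* $\omega_1^{L[x]}<\omega_1$ for every $x\subseteq\omega$. In particular, all these instances fail in $L$.

2) If $\lambda$ is singular and $(\lambda^+,\lambda)\to_c(\aleph_1,\aleph_0)$, *then* every bounded subset of $\lambda$ has a sharp. So Vaught's theorem for zero sets implies that every set has a sharp.

3) If there is a Woodin cardinal above $\lambda$ with a measurable cardinal above it, *then* $(\kappa,\lambda)\to_c(\aleph_1,\aleph_0)$ for all $\kappa>\lambda$. So a proper class of Woodin cardinals implies Vaught's theorem for zero sets.

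4) The instances with $\lambda=\aleph_0$ hold in ZFC, and Chang's conjecture implies $(\aleph_2,\aleph_1)\to_c(\aleph_1,\aleph_0)$.

In (1) and (2) it suffices to assume the transfer for complete theories and a single quantifier-free formula in one variable.

*Proof.* By 4.7 we may replace $\to_c$ by $\to_{wf}$ throughout, and this also gives the last sentence. Part (4) is then 2.5. Part (3) is 6.4, since a Woodin cardinal is a limit of measurable cardinals. For the remaining parts we use Claim 7.3 below.

1) Given $x$, apply 7.3 with $X=\emptyset$. As $\lambda$ is uncountable, $W$ satisfies that $\bar\lambda$ is uncountable. Since $W\models\mathrm{ZFC}^-$, $x\in W$ and $\omega_1\subseteq W$, we have $L_{\omega_1}[x]\subseteq W$.

Suppose that $\bar\lambda$ is countable in $L[x]$. By condensation, a map from $\omega$ onto $\bar\lambda$ belongs to $L_{\omega_1}[x]$, hence to $W$, which is impossible. So $\omega_1^{L[x]}\le\bar\lambda<\omega_1$.

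2) Suppose that $X$ is bounded in $\lambda$ and has no sharp. Let $\kappa=\lambda^+$. By 7.1 and condensation, $H(\chi)$ satisfies:

$\boxtimes$ For each $\alpha$ with $0<\alpha<\kappa$, some level of $L[X]$ contains a map from $\lambda$ onto $\alpha$.

Apply 7.3 to $X$, with $x=\emptyset$. Then $\bar\kappa=\omega_1$, and $W$ satisfies $\boxtimes$ for $\bar\kappa,\bar\lambda,\bar X$. So every nonzero countable ordinal is the image of $\bar\lambda$ under a map in $L[\bar X]$.

Let $y\subseteq\omega$ code a well-ordering of $\omega$ of type $\bar\lambda$, together with the subset corresponding to $\bar X$. Then $L[\bar X]\subseteq L[y]$, and $\bar\lambda$ is countable in $L[y]$. Hence $\omega_1^{L[y]}=\omega_1$, contradicting (1).

Finally, every set is coded by a set of ordinals, which is bounded in some singular cardinal. This gives the second sentence of (2). $\square_{7.2}$

It remains to supply the transitive model used above.

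**7.3 Claim.** Assume $(\kappa,\lambda)\to_{wf}(\aleph_1,\aleph_0)$. Let $x\subseteq\omega$ and $X\subseteq\lambda$, and let $\chi>\kappa$ be regular. *Then* there are a transitive set $W$ containing $x$, ordinals $\bar\lambda<\omega_1\le\bar\kappa$ in $W$, and a set $\bar X\subseteq\bar\lambda$ in $W$ such that
$$(W,\in,x,\bar X,\bar\lambda,\bar\kappa)\equiv(H(\chi),\in,x,X,\lambda,\kappa).$$
If $\kappa=\lambda^+$, then $\bar\kappa=\omega_1$.

*Proof.* Choose $B\prec H(\chi)$ of cardinality $\kappa$ with $(\kappa+1)\cup\{x,X\}\subseteq B$. Interpret $E$ by $\in$ and $P$ by $\lambda$. Add constants for $x,X,\lambda,\kappa$, and a bijection from $B$ onto $\kappa$. This is a well-founded $(\kappa,\lambda)$-model, so its theory has a well-founded $(\aleph_1,\aleph_0)$-model. Collapse the latter to a transitive set $W$.

The constant for $x$ is again interpreted by $x$. The ordinal $\bar\lambda$ is countable, because it is the interpretation of $P$. The ordinal $\bar\kappa$ is uncountable, because it is in bijection with $W$. If $\kappa=\lambda^+$, then each ordinal below $\bar\kappa$ injects into $\bar\lambda$, so $\bar\kappa=\omega_1$. $\square_{7.3}$

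The dependence on set theory can already be seen in one fixed theory, with no large cardinals involved.

**7.4 Corollary.** There is a pair $(T,p)$ for which ZFC proves:

(a) $(T,p)$ has an $(\aleph_2,\lambda)$-model for some $\lambda\le\aleph_1$,

(b) $(T,p)$ has an $(\aleph_1,\aleph_0)$-model if and only if $\omega_1^L$ is countable.

So the existence of an $(\aleph_1,\aleph_0)$-model can be changed by forcing over $L$.

*Proof.* With $E$ as membership, let $S$ consist of $\mathrm{ZFC}^-$, $V=L$, "there is an uncountable ordinal" and "$P$ holds exactly of the countable ordinals". Let $(T,p)=(S^*,\{\varphi^*\})$. The structure $(L_{\omega_2},\in,\omega_1^L)$ is a model of $S$, and this gives (a) by 4.3 and 4.5.

By 4.5 and 4.6, $(T,p)$ has an $(\aleph_1,\aleph_0)$-model if and only if $S$ has a well-founded one. An uncountable well-founded model of $S$ is isomorphic to some $L_\gamma$ with $\gamma\ge\omega_1$, and there $P$ is $\omega_1^L$. Conversely, if $\omega_1^L$ is countable, then $(L_{\omega_1},\in,\omega_1^L)$ is a well-founded $(\aleph_1,\aleph_0)$-model of $S$. $\square_{7.4}$
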